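\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,geometry,enumitem}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\dv}{div}
\newcommand{\bra}[1]{\langle #1 \rangle}
\newcommand{\one}[1]{\mathbf{1}_{#1}}
\newcommand{\R}{\mathbb{R}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A virial proof of the dynamical Amrein--Berthier inequality]
{A virial proof of the dynamical Amrein--Berthier inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $H=(i\partial+A(x))^{2}+V(x)$ be a magnetic Schr\"odinger
  operator on $L^{2}(\R^{n})$, with $A$ strictly sublinear and $V$
  strictly subquadratic. D'Ancona and Fiorletta showed, by means of
  Doi's microlocal smoothing theorem, that the solutions of
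  $iu_{t}=Hu$ obey
  \begin{equation*}
    \|u(t)\|_{L^{2}}\le
    C\big(\|u(0)\|_{L^{2}(E^{c})}+\|u(T)\|_{L^{2}(F^{c})}\big)
  \end{equation*}
  whenever $T>0$ and $E,F$ are compact. We give a short, self-contained
  proof, in which every estimate comes from an integration by parts.
  The main step is the virial identity for two different solutions, one
  localized at time $0$ and the other at time $T$. The proof works
  under weaker, gauge invariant assumptions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intr}

An \emph{uncertainty principle} limits how well a function and its
Fourier transform can both be concentrated. In Hardy's theorem
\cite{Hardy} concentration means Gaussian decay, while in the theorem
of Benedicks \cite{Benedicks} it means having a support of finite
measure. The second point of view leads to the inequality of
\emph{Amrein and Berthier} \cite{AB}: if $|E|,|F|<\infty$, then
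\begin{equation*}
  \|f\|_{L^{2}}\le
  C(E,F)\big(\|f\|_{L^{2}(E^{c})}+\|\widehat f\|_{L^{2}(F^{c})}\big).
\end{equation*}
Bounds for the constant are due to Nazarov \cite{Nazarov} and Jaming
\cite{Jaming}.

Up to a dilation and two unimodular factors, $e^{iT\Delta}$ is the
Fourier transform. Each of these principles is therefore a statement
about a free Schr\"odinger wave at two times (see e.g.\ \cite{WWZ}),
and a \emph{dynamical} uncertainty principle asserts that the statement
survives the addition of potentials. For Hardy's theorem this was
established in \cite{EKPV} for classes of bounded electric potentials,
and in \cite{BFGRV}, \cite{CF} in the magnetic case. Huang and Soffer
\cite{HS} obtained inequalities of Amrein--Berthier type at two distant
times from Mourre's estimate and minimal velocity bounds.

D'Ancona and Fiorletta \cite{DF} treated an arbitrary time $T>0$ and
operators
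\begin{equation}\label{eq:H}
  H=(i\partial+A(x))^{2}+V(x)
\end{equation}
with unbounded real coefficients. Their Assumption \textbf{(H)} asks
that $A\in C^{\infty}$, $V\in C^{1}$ and, for some $m\ge0$ and
$\delta\in(0,1)$,
\begin{gather*}
  V\ge-m^{2},\qquad
  |A|+\bra{x}^{-\delta}|V|\lesssim\bra{x},\qquad
  |\partial A|+\bra{x}^{-\delta}|\partial V|\to0
  \ \text{ as }|x|\to\infty,\\
  |\partial^{\alpha}A|\lesssim\bra{x}^{1+\delta(|\alpha|-1)}
  \quad\text{for }|\alpha|\ge2,
\end{gather*}
where $\bra{x}=(1+|x|^{2})^{1/2}$. The purpose of this note is to give
an elementary proof of their main result \cite[Theorem 1.1]{DF}. We
shall use only part of \textbf{(H)}. Define the vector field $b$ by
\begin{equation*}
  b_{k}(x)=\sum_{j=1}^{n}x_{j}(\partial_{j}A_{k}-\partial_{k}A_{j}).
\end{equation*}

\medskip
\textbf{Assumption (H$_{0}$)}.
$A\in C^{\infty}(\R^{n};\R^{n})$, $V\in C^{1}(\R^{n};\R)$ is bounded
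from below, and
\begin{equation}\label{eq:H0}
  |b|=o(|x|),\qquad |V|+|x\cdot\partial V|=o(|x|^{2})
  \qquad\text{as }|x|\to\infty.
\end{equation}

\medskip
Under \textbf{(H)} we have $|b|\lesssim|x||\partial A|=o(|x|)$ and
$|V|+|x\cdot\partial V|\lesssim\bra{x}^{1+\delta}$, so
\textbf{(H)} implies \textbf{(H$_{0}$)}. The operator \eqref{eq:H} is
essentially selfadjoint on $C_{c}^{\infty}(\R^{n})$ as soon as
$A\in L^{4}_{loc}$, $\dv A\in L^{2}_{loc}$ and $V\in L^{2}_{loc}$ is
bounded from below \cite{LS}. We write $H$ also for its closure.

\begin{theorem}[Dynamical Amrein--Berthier inequality]\label{the:main}
  Let $n\ge1$ and let $H$ satisfy \textbf{(H)}, or just
  \textbf{(H$_{0}$)}. Given $T>0$ and compact sets $E,F\subset\R^{n}$,
  there is $C=C(E,F,T,A,V)$ such that, for every $u(0)\in L^{2}$, the
  solution $u(t)=e^{-itH}u(0)$ obeys
  \begin{equation}\label{eq:AB}
    \|u(t)\|_{L^{2}}\le
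    C\big(\|u(0)\|_{L^{2}(E^{c})}+\|u(T)\|_{L^{2}(F^{c})}\big)
    \qquad\text{for all }t\in\R.
  \end{equation}
\end{theorem}

\begin{remark}[On the assumptions]
  Condition \eqref{eq:H0} is gauge invariant, and it also covers the
  potentials $V_{1}+V_{2}$ of \cite[Remark 1.2(1)]{DF}. Neither $o$ in
  \eqref{eq:H0} can be replaced by $O$. Indeed, for the harmonic
  oscillator $-\Delta+|x|^{2}$, and for $n=2$, $V=0$,
  $A=\frac12(-x_{2},x_{1})$, one has $e^{-i\pi H}=\pm I$, so that
  \eqref{eq:AB} fails at $T=\pi$. The results of \cite{DF} on singular
  potentials and on sets of finite measure are not considered here.
\end{remark}

The proof in \cite{DF} has two parts. First, $\one{F}e^{-iTH}\one{E}$
is shown to be compact. This is deduced from the microlocal smoothing
theorem of Doi \cite{Doi}, after a dyadic mollification of $V$. Second,
a solution with compact support at both times is turned into a
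compactly supported eigenfunction, by means of the wave group, its
finite speed of propagation and Burnside's theorem. A unique
continuation theorem is then invoked.

We keep this division, but prove both parts directly. In Section
\ref{sec:comp} compactness is read off from the virial identity,
applied to the two solutions which equal $(H+s)^{-1}f$ at time $0$ and
$(H+s)^{-1}g$ at time $T$, and integrated in $s$. In Section
\ref{sec:proof} the same resolvents show that $H$ itself acts on the
finite dimensional space of solutions localized at both times, which
gives the eigenfunction at once. Apart from essential selfadjointness,
the only results quoted are the spectral theorem and Rellich's theorem.

\begin{remark}[Sources of the argument]
  The reduction to a uniqueness statement by compactness comes from
  \cite{AB} and \cite{DF}. Letting the generator act on a finite
  dimensional space of unobserved solutions is a standard device of
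  control theory, see \cite{BLR}. The commutator with the generator of
  dilations underlies Mourre theory \cite{Mourre}, and the magnetic
  virial identity can be found in \cite{FV}. Commutators were used to
  prove smoothing at a fixed time by Jensen \cite{Jensen}, and in
  microlocal form in \cite{Doi}. Lemma \ref{lem:weights} contains simple
  cases of estimates in \cite{RS} and \cite{Agmon}, and Lemma
  \ref{lem:UC} is a classical application of Carleman's method, see
  \cite[Chapter VIII]{Hormander}. The contribution of this note is the
  two-solution estimate of Proposition \ref{pro:two} and its combination
  with the resolvent.
\end{remark}

\section{Compactness of the localized flow}\label{sec:comp}

We assume \textbf{(H$_{0}$)} and fix $T>0$. Adding a constant to $V$
changes $u(t)$ only by a phase, so we may suppose $V\ge1$. The norm and
the scalar product of $L^{2}$ are $\|\cdot\|$ and $(\cdot,\cdot)$, the
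latter being linear in the first entry, and $B_{R}=\{|x|\le R\}$. We set
\begin{equation*}
  P=-i\partial-A,\qquad U=e^{-iTH},\qquad
  G_{s}=(H+s)^{-1}\quad(s\ge0).
\end{equation*}
Thus $H=P^{2}+V\ge1$, and
\begin{equation*}
  \|u\|_{H}^{2}:=(Hu,u)=\|Pu\|^{2}+\|V^{1/2}u\|^{2}.
\end{equation*}
By this identity, convergence in the graph norm of $H$ implies
convergence of $Pu$ and $V^{1/2}u$ in $L^{2}$. Since $C_{c}^{\infty}$ is
a core, the identity extends from $C_{c}^{\infty}$ to $D(H)$, and so do
\eqref{eq:weight} and \eqref{eq:form} below.

In this section a \emph{solution} is a function $u(t)=e^{-itH}u(0)$ with
$u(0)\in D(H)$. It belongs to $C(\R;D(H))\cap C^{1}(\R;L^{2})$. If $u,v$
are solutions, then $\|u\|$, $\|u\|_{H}$ and $(Hu,v)$ do not depend on
time.

\begin{lemma}[Weighted bounds]\label{lem:weights}
  \leavevmode
  \begin{enumerate}[label=(\roman*)]
    \item For every solution $u$ and all $t,t_{0}\in\R$,
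    \begin{equation}\label{eq:growth}
      \|\bra{x}u(t)\|\le\|\bra{x}u(t_{0})\|+2|t-t_{0}|\,\|u\|_{H}.
    \end{equation}
    \item If $f\in L^{2}$ is supported in $B_{R}$ and $s\ge0$, then
    \begin{align}
      \|\bra{x}G_{s}f\|&\le(R+2)\|G_{s}f\|,\label{eq:res1}\\
      \|G_{s}f\|_{L^{2}(B_{R+2}^{c})}&\le(1+s)^{-2}\|f\|.\label{eq:res2}
    \end{align}
  \end{enumerate}
\end{lemma}

\begin{proof}
  For a real, bounded, Lipschitz weight $w$ and $u\in D(H)$, integration
  by parts gives
  \begin{equation}\label{eq:weight}
    (Hu,w^{2}u)=\|wPu\|^{2}+\|wV^{1/2}u\|^{2}+2i(wPu,u\,\partial w).
  \end{equation}

  (i) Take $w=\min\{\bra{x},M\}$, so that $|\partial w|\le1$. The
  imaginary part of \eqref{eq:weight} gives
  \begin{equation*}
    \Big|\frac{d}{dt}\|wu\|^{2}\Big|
    =2|\operatorname{Im}(Hu,w^{2}u)|\le4\|u\|_{H}\|wu\|.
  \end{equation*}
  Hence $\|wu(t)\|$ has Lipschitz constant at most $2\|u\|_{H}$, and we
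  let $M\to\infty$.

  (ii) Take $u=G_{s}f$ and $w=\min\{(|x|-\rho)_{+},M\}$ with
  $\rho\ge R$. Since $wf=0$ and $V\ge1$, the real part of
  \eqref{eq:weight} gives
  \begin{equation*}
    0=\operatorname{Re}((H+s)u,w^{2}u)
    \ge(1+s)\|wu\|^{2}-\|u\,\partial w\|^{2}.
  \end{equation*}
  Letting $M\to\infty$ we get
  \begin{equation*}
    \|(|x|-\rho)_{+}u\|\le(1+s)^{-1/2}\|u\|_{L^{2}(B_{\rho}^{c})}.
  \end{equation*}
  With $\rho=R$ this proves \eqref{eq:res1}, because
  $\bra{x}\le R+1+(|x|-R)_{+}$. Using it with $\rho=R+1$ and then with
  $\rho=R$, we find
  $\|u\|_{L^{2}(B_{R+2}^{c})}\le(1+s)^{-1}\|u\|\le(1+s)^{-2}\|f\|$.
\end{proof}

The next estimate is the core of the proof. Note that each of the two
solutions is weighted at one time only.

\begin{proposition}[Two-solution estimate]\label{pro:two}
  For every $\epsilon>0$ there is $C_{\epsilon}$ such that all solutions
  $u,v$ satisfy
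  \begin{equation}\label{eq:two}
    |(Hu,v)|\le\epsilon\big(\|u\|_{H}^{2}+\|v\|_{H}^{2}\big)
    +C_{\epsilon}\big(\|\bra{x}u(0)\|^{2}+\|\bra{x}v(T)\|^{2}\big).
  \end{equation}
\end{proposition}

\begin{proof}
  We may assume that $\alpha=\|\bra{x}u(0)\|$ and
  $\beta=\|\bra{x}v(T)\|$ are finite. By \eqref{eq:growth},
  \begin{equation}\label{eq:moments}
    \|\bra{x}u(t)\|\le\alpha+2T\|u\|_{H},\qquad
    \|\bra{x}v(t)\|\le\beta+2T\|v\|_{H},\qquad 0\le t\le T.
  \end{equation}

  \emph{Step 1: the virial identity.} With $W=2V+x\cdot\partial V$, we
  claim that
  \begin{equation}\label{eq:virial}
    \begin{split}
      2T(Hu,v)={}&(Pu(T),xv(T))-(xu(0),Pv(0))-in(u,v)\\
      &-\int_{0}^{T}\big[(bu,Pv)+(Pu,bv)-(Wu,v)\big]\,dt.
    \end{split}
  \end{equation}
  Fix a real $\chi\in C_{c}^{\infty}$ equal to $1$ near the origin. For
  $r\ge1$ put $\chi_{r}(x)=\chi(x/r)$, $a=\chi_{r}x$ and $L=a\cdot P$.
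  The formal adjoint of $L$ is $L^{*}=P\cdot a=L-i\dv a$. From
  $[P_{k},P_{j}]=i(\partial_{k}A_{j}-\partial_{j}A_{k})$ we compute
  \begin{equation*}
    i[P_{k},L]=\sum_{j}(\partial_{k}a_{j})P_{j}+\chi_{r}b_{k},
    \qquad
    i[V,L]=-a\cdot\partial V.
  \end{equation*}
  Since $[P_{k}^{2},L]=P_{k}[P_{k},L]+[P_{k},L]P_{k}$, it follows that
  \begin{equation}\label{eq:form}
    \begin{split}
      i(Lu,Hv)-i(Hu,L^{*}v)={}&
      \sum_{j,k}\big((\partial_{k}a_{j}+\partial_{j}a_{k})P_{j}u,
        P_{k}v\big)
      +i\big(\partial(\dv a)\cdot Pu,v\big)\\
      &+(\chi_{r}bu,Pv)+(Pu,\chi_{r}bv)-\big((a\cdot\partial V)u,v\big),
    \end{split}
  \end{equation}
  first on $C_{c}^{\infty}$ and then on $D(H)$. For solutions, the left
  side is the time derivative of
  \begin{equation*}
    (Lu,v)=(Pu,av)=(au,Pv)+i((\dv a)u,v).
  \end{equation*}
  We integrate over $[0,T]$, using the second of these expressions at
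  $t=T$ and the third at $t=0$, and we let $r\to\infty$. We have
  $|a|\lesssim|x|$, the first and second derivatives of $a$ are bounded
  uniformly in $r$, and $a=x$ on any given ball once $r$ is large. All
  integrands on the right side are thus
  $\lesssim(|Pu|+\bra{x}|u|)(|Pv|+\bra{x}|v|)$, and by
  \eqref{eq:moments} dominated convergence applies. The limit of the
  right side of \eqref{eq:form} is
  \begin{equation*}
    2(Pu,Pv)+(bu,Pv)+(Pu,bv)-((x\cdot\partial V)u,v),
  \end{equation*}
  and \eqref{eq:virial} follows from $(Pu,Pv)=(Hu,v)-(Vu,v)$.

  \emph{Step 2: the estimate.} The first line on the right of
  \eqref{eq:virial} is bounded by
  $\beta\|u\|_{H}+\alpha\|v\|_{H}+n\alpha\beta$. Setting
  $\omega=|b|+|W|^{1/2}$, the integrand in the second line is bounded by
  \begin{equation*}
    \|\omega u\|\,\|v\|_{H}+\|u\|_{H}\|\omega v\|
    +\|\omega u\|\,\|\omega v\|.
  \end{equation*}
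  By \eqref{eq:H0}, for every $\eta>0$ we have
  $\omega\le\eta\bra{x}+C$, where from now on $C$ may depend on $\eta$.
  As $\|u\|\le\alpha$ and $\|v\|\le\beta$, \eqref{eq:moments} gives
  \begin{equation*}
    \|\omega u(t)\|\le2T\eta\|u\|_{H}+C\alpha,\qquad
    \|\omega v(t)\|\le2T\eta\|v\|_{H}+C\beta.
  \end{equation*}
  Altogether,
  \begin{equation*}
    |(Hu,v)|\le(2T\eta+2T^{2}\eta^{2})\|u\|_{H}\|v\|_{H}
    +C\big(\beta\|u\|_{H}+\alpha\|v\|_{H}+\alpha\beta\big).
  \end{equation*}
  Choosing $\eta$ small and applying Young's inequality we obtain
  \eqref{eq:two}.
\end{proof}

\begin{theorem}[Compactness]\label{the:comp}
  For every $R>0$ the operator $K=\one{B_{R}}U\one{B_{R}}$ is compact on
  $L^{2}$.
\end{theorem}

\begin{proof}
  Let $f,g\in L^{2}$ be supported in $B_{R}$. We apply \eqref{eq:two} to
  the solutions with $u(0)=G_{s}f$ and $v(T)=G_{s}g$, and remove the
  weights by \eqref{eq:res1}:
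  \begin{equation*}
    |(HG_{s}Uf,G_{s}g)|\le
    \epsilon\big(\|G_{s}f\|_{H}^{2}+\|G_{s}g\|_{H}^{2}\big)
    +C_{\epsilon}(R+2)^{2}\big(\|G_{s}f\|^{2}+\|G_{s}g\|^{2}\big).
  \end{equation*}
  Now we integrate over $s\in(0,\infty)$. Since
  $\int_{0}^{\infty}(\lambda+s)^{-2}ds=\lambda^{-1}$, the spectral
  theorem gives
  \begin{equation}\label{eq:L2}
    |(Uf,g)|\le\epsilon\big(\|f\|^{2}+\|g\|^{2}\big)
    +C_{\epsilon}(R+2)^{2}\big((H^{-1}f,f)+(H^{-1}g,g)\big).
  \end{equation}
  The operator $H^{-1}$ is bounded from $L^{2}$ to $W^{1,2}(B_{R})$, so
  $\one{B_{R}}H^{-1}$ is compact by Rellich's theorem.

  Let $\phi_{k}\rightharpoonup0$ with $\|\phi_{k}\|\le1$, and use
  \eqref{eq:L2} with $f=\one{B_{R}}\phi_{k}$ and $g=K\phi_{k}$. Both
  sequences are supported in $B_{R}$ and tend weakly to $0$, so the last
  term tends to $0$. The left side equals $\|K\phi_{k}\|^{2}$. Hence
  $\limsup\|K\phi_{k}\|^{2}\le2\epsilon$ for every $\epsilon>0$, and $K$
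  is compact.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Compactly supported eigenfunctions}

Only the easiest case of unique continuation is needed, and we include
its proof.

\begin{lemma}\label{lem:UC}
  If $f\in D(H)$ has compact support and $Hf=\lambda f$, then $f=0$.
\end{lemma}

\begin{proof}
  The coefficients of $H$ are bounded on the support of $f$. Thus
  $f\in W^{1,2}$ and $|\Delta f|\le M(|\partial f|+|f|)$ for some $M$,
  so that $f\in W^{2,2}$. We use only this inequality, hence after a
  translation we may assume $|x|\ge1$ on the support of $f$. For
  $\tau\ge1$ let $g=e^{\tau|x|^{2}/2}f$. Then
  $e^{\tau|x|^{2}/2}\partial f=(\partial-\tau x)g$ and
  \begin{equation*}
    e^{\tau|x|^{2}/2}\Delta f=(S+Z)g,\qquad
    S=\Delta+\tau^{2}|x|^{2},\quad Z=-\tau(2x\cdot\partial+n).
  \end{equation*}
  Here $S$ is symmetric, $Z$ is antisymmetric, and
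  $[S,Z]=4\tau(-\Delta+\tau^{2}|x|^{2})$. Therefore
  \begin{equation*}
    \|(S+Z)g\|^{2}\ge2\operatorname{Re}(Sg,Zg)
    =4\tau\big(\|\partial g\|^{2}+\tau^{2}\|xg\|^{2}\big),
  \end{equation*}
  first for test functions and then, by mollification, for our $g$. On
  the other hand, the differential inequality and $|g|\le\tau|xg|$ give
  \begin{equation*}
    \|(S+Z)g\|^{2}\le
    8M^{2}\big(\|\partial g\|^{2}+\tau^{2}\|xg\|^{2}\big).
  \end{equation*}
  Taking $\tau>2M^{2}$ we conclude that $g=0$.
\end{proof}

\subsection{Proof of Theorem \ref{the:main}}

For $\rho>0$ and $h\in L^{2}$ define
\begin{equation*}
  e_{\rho}(h)=\|h\|_{L^{2}(B_{\rho}^{c})}+\|Uh\|_{L^{2}(B_{\rho}^{c})}.
\end{equation*}
We have $\|Uh-\one{B_{\rho}}U\one{B_{\rho}}h\|\le e_{\rho}(h)$. Since $U$
is unitary, Theorem \ref{the:comp} implies:
\begin{equation}\label{eq:seq}
  \text{a bounded sequence with $e_{\rho}(h_{k})\to0$ has a subsequence
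  converging in $L^{2}$.}
\end{equation}

Choose $R$ with $E\cup F\subset B_{R}$. As $\|u(t)\|$ is constant, it is
enough to show that $\|h\|\le Ce_{R}(h)$ for all $h\in L^{2}$. If this
fails, there are unit vectors $h_{k}$ with $e_{R}(h_{k})\to0$, and by
\eqref{eq:seq} the space
\begin{equation*}
  N=\{f\in L^{2}:\ f\text{ and }Uf\text{ are supported in }B_{R}\}
\end{equation*}
is not $\{0\}$. Again by \eqref{eq:seq}, its unit ball is compact, so
$N$ has finite dimension.

We claim that $N\subset D(H)$. Given $f\in N$, consider
\begin{equation*}
  f_{k}=kHG_{k}f=kf-k^{2}G_{k}f,\qquad k=1,2,\dots
\end{equation*}
Since $U$ commutes with $G_{k}$, estimate \eqref{eq:res2} for $f$ and
for $Uf$ gives $e_{R+2}(f_{k})\le2\|f\|$. Suppose that $f\notin D(H)$.
Then $\|f_{k}\|\to\infty$ by the spectral theorem and monotone
convergence. By \eqref{eq:seq} with $\rho=R+2$, a subsequence of
$f_{k}/\|f_{k}\|$ converges to a unit vector $h$. But
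$\|H^{-1}f_{k}\|=\|kG_{k}f\|\le\|f\|$, whence $H^{-1}h=0$, which is
impossible. This proves the claim.

Finally, $H$ commutes with $U$ and, being a differential operator, does
not enlarge supports. Hence $H$ maps $N$ into itself, and has an
eigenvector there because $0<\dim N<\infty$. This contradicts Lemma
\ref{lem:UC}, and Theorem \ref{the:main} is proved. \qed

\end{document}
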